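\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ri}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Non-closed normal subgroups of unitary groups of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

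\begin{abstract}
Ando and Doucha, building on work of Robert, described the closed normal subgroups of the identity component $U_A$ of the unitary group of a unital $C^*$-algebra $A$, and of the associated group $V_A$ of approximately inner automorphisms. We remove the assumption of closedness. For every unital $A$, each subgroup of $U(A)$ or of $\Aut(A)$ normalized by $U_A$ lies between the elementary and the congruence subgroup of a unique admissible ideal, in general not closed. If $A$ has no characters, the algebraically perfect normal subgroups of $U_A$ correspond bijectively to the idempotent ideals of $A$. If $A$ has no irreducible representations of dimension at most two, we determine all subgroups of $U(A)$ and $\Aut(A)$ normalized by the commutator subgroup of $U_A$. As applications, we answer questions on Lie ideals raised by Thiel, by Robert, and by Bre\v{s}ar, Kissin and Shulman.
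\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a unital $C^*$-algebra, $U_A$ the identity component of its unitary group $U(A)$, and $V_A$ the closure of $\Ad(U_A)$ in $\Aut(A)$. Ideals of $A$ give rise to normal subgroups of these groups, and one would like to know to what extent they account for all of them. For \emph{closed} subgroups this is well understood. Robert \cite{Rob19} related them to closed ideals by Lie theoretic methods. Ando and Doucha \cite[Theorem A]{AD} then showed that the topologically perfect closed normal subgroups of $U_A$, and those of $V_A$, are in bijection with the closed ideals without characters, which they call perfect. They also showed that every closed normal subgroup is sandwiched between two subgroups attached to a unique perfect ideal.

Much less is known about arbitrary normal subgroups, apart from special algebras such as $B(\ell^2)$ (see \cite{dlH}). Chand and Robert \cite{CR} proved that the commutator subgroup of $U_A$ is simple modulo its center when $A$ is simple. They also treat subgroups that are non-central in every quotient, provided that $A$ has a full square-zero element. In these results the relevant ideal is $A$ itself. For a general normal subgroup it is a proper, non-closed ideal, which approximation arguments cannot distinguish from its closure.

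Our aim is to extend the theorem of Ando and Doucha to all normal subgroups, for all unital $C^*$-algebras. The outcome has the shape of the sandwich theorems for general linear groups due to Bass \cite{Bass} and, over Banach algebras, to Vaserstein \cite{Vas}, although $A$ need not contain any matrix units.

From now on ideals are two-sided, and neither ideals nor subgroups are assumed to be closed. Let $P$ be the Pedersen ideal of the closed ideal generated by the commutators of $A$. We call a $*$-ideal $J$ \emph{admissible} if $J=PJ+JP$. The closures of admissible ideals are exactly the perfect ideals. If $A$ has no characters, then $P=A$ and every $*$-ideal is admissible. Let $U_J$ be the group generated by the exponentials of skew-adjoint elements of $J$, and set
\begin{gather*}
E_J=(U_J,U_A),\qquad N_J=\{u\in U(A)\mid [u,P]\subseteq J\},\\
\Aut(A,J)=\{\phi\in\Aut(A)\mid \phi(p)-p\in J\text{ for all }p\in P\}.
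\end{gather*}
Here $(\cdot,\cdot)$ is the algebraic commutator subgroup.

\begin{thmx}[see Theorems~\ref{thm:U}, \ref{thm:V} and Corollary~\ref{cor:bij}]
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item For every subgroup $H\le U(A)$ normalized by $U_A$ there is exactly one admissible ideal $J$ with $E_J\le H\le N_J$. Moreover, $(H,E_P)=E_J$.
\item For every subgroup $\Phi\le\Aut(A)$ normalized by $\Ad(U_A)$ there is exactly one admissible ideal $J$ with $\Ad(E_J)\le\Phi\le\Aut(A,J)$. Moreover, $(\Phi,\Ad(E_P))=\Ad(E_J)$.
\item The map $J\mapsto E_J$ is a bijection from the admissible ideals onto the normal subgroups $H$ of $U_A$ with $H=(H,E_P)$. It restricts to a bijection between the ideals $J=J^2\subseteq P$ and the algebraically perfect normal subgroups of $U_A$ contained in $U_P$.
\end{enumerate}
\end{thmx}

Taking closures gives back \cite[Theorem A]{AD}; see Remark~\ref{rem:closed}. When $A$ has no characters, (3) lists all perfect normal subgroups of $U_A$. If two-dimensional representations are excluded as well, the sandwich condition becomes a characterization.

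\begin{thmx}[see Theorems~\ref{thm:iff} and~\ref{thm:V}]
Let $A$ be a unital $C^*$-algebra without irreducible representations of dimension one or two. The set of all subgroups of $U(A)$ normalized by $(U_A,U_A)$ is
\[\bigsqcup_{J\subseteq A\ *\text{-ideal}}\{H\mid E_J\le H\le N_J\}.\]
The same holds for subgroups of $\Aut(A)$, with $\Ad(E_J)$ and $\Aut(A,J)$ as the bounds.
\end{thmx}

Examples~\ref{ex:two} and~\ref{ex:kahler} show that absence of characters does not suffice here, and that $(U_A,U_A)$ cannot be replaced by $U_A$. Example~\ref{ex:loop} shows that even the closed sandwiches in $V_A$ need not collapse, which was left open in \cite{AD,AD2}.

The method also applies to Lie ideals, i.e.\ subspaces $L\subseteq A$ with $[A,L]\subseteq L$. Following \cite{BKS}, $L$ is \emph{related} to an ideal $I$ if $[A,I]\subseteq L$ and $[A,L]\subseteq I$, and it is \emph{embraced} by $I$ if moreover $[A,L]\subseteq[A,I]$.

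\begin{thmx}[see Theorem~\ref{thm:Lie}]
In a unital $C^*$-algebra without characters, every Lie ideal is related to a unique ideal. There is a separable such algebra with a Lie ideal that is not embraced by any ideal.
\end{thmx}

The first statement answers the question at the end of \cite[Section 2]{Thi}. Extending work of Marcoux \cite{Mar}, Thiel proves it there for algebras receiving a unital $*$-homomorphism from $M_2\oplus M_3$. The second statement gives negative answers to \cite[p.~74]{BKS} and \cite[Question 1.12]{Rob16}, which are listed as Problems A and B in \cite{Thi}.

Two of our tools come from earlier work on these groups: the passage from products to sums through the Kashiwara--Vergne equation, as in \cite{Rob19}, and an identity for square-zero elements from \cite{CR}. Our matrix computations are in the spirit of \cite{Mar,Thi}. The main new ingredients are Proposition~\ref{prop:key}, which concerns arbitrary bimodules and is applied both to $A$ and to an algebraic dual, and the patching Lemma~\ref{lem:patch}, which removes the need for full square-zero elements.

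Section~\ref{s2} fixes the notation and Section~\ref{s3} develops these tools. Sections~\ref{s4} and~\ref{s5} deal with unitaries and with automorphisms respectively, and together prove Theorems A and B. Theorem C is proved in Section~\ref{s6}.

\section{Preliminaries and notation}\label{s2}
Throughout, $A$ is a unital $C^*$-algebra and $\fu$ is the set of its skew-adjoint elements.

\subsection{Ideals and their groups}
Products and brackets of subspaces are understood as linear spans, with no closure taken. In a group, $(g,h)=ghg^{-1}h^{-1}$, and $\Gamma'$, $\Gamma''$ are the first two derived subgroups of $\Gamma$.

Let $A_0$ be the closure of $A[A,A]A$. It has no characters, because a character of an ideal extends to $A$. Its Pedersen ideal $P$ is the smallest dense ideal of $A_0$. It is self-adjoint, it contains $f(a)$ for all positive $a\in A_0$ and $f\in C_c(0,\infty)$, and it contains $C^*(p)$ for all $p\in P$; see \cite[Section 5.6]{Ped}. Hence $P=P^2$, and $P$ is an ideal of $A$ invariant under $\Aut(A)$. A closed ideal $I$ is perfect exactly when $I\subseteq A_0$, and then it is the closure of the admissible ideal $PI+IP$.

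By the main theorem of \cite{GKT}, an ideal with $J=J^2$ is self-adjoint and closed under square roots of positive elements.

The groups $U_J,E_J,N_J$ and $\Aut(A,J)$ are defined as in the introduction for every $*$-ideal $J$. The first three are normal in $U(A)$, we have $E_J\le U_J\le N_J$, and $N_J=\Ad^{-1}(\Aut(A,J))$. Since $e^x-1\in xA$, we have $U_J\subseteq 1+J$. Conversely, a unitary $u\in1+J$ with $\|u-1\|<1$ lies in $U_J$, since $\log u\in(u-1)A$.

\begin{definition}
The \emph{level} of a subgroup $\Phi\le\Aut(A)$ is the ideal generated by all $\phi(p)-p$ with $\phi\in\Phi$ and $p\in P$. The level of a subgroup $H\le U(A)$ is the level of $\Ad(H)$, that is, $A[H,P]A$.
\end{definition}

Levels are admissible, because $P=P^2$ and
\begin{equation}\label{eq:leibniz}
\phi(pq)-pq=(\phi(p)-p)q+\phi(p)(\phi(q)-q).
\end{equation}

\subsection{Cones and square-zero elements}
For $n\ge2$, an \emph{$n$-cone} is a $*$-homomorphism $\theta\colon C_0((0,1],M_n)\to A$. Its range lies in $A_0$. When $\theta$ is understood, we write $f_{ij}=\theta(f\otimes e_{ij})$. Let $\F$ be the set of $f\in C_c((0,1])$ with $0\le f\le1$, and write $f\prec g$ if $fg=f$. Any finite subset of $\F$ has an upper bound for $\prec$. For fixed $f\in\F$, the elements $f_{ij}$ belong to $P$ and each of them generates the same ideal.

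The algebras $C_0((0,1],M_n)$ are projective, and every square-zero contraction $x$ has the form $\theta(t\otimes e_{12})$ for a $2$-cone $\theta$, where $t$ is the identity function; see \cite{Lor}. For such $x$, put $y=\theta(\arcsin\otimes e_{12})\in xA\cap Ax\cap[A,A]$ and
\[\rho(x)=\exp(y-y^*)=(1-xx^*-x^*x)^{1/2}+x-x^*.\]
Comparing powers of $\lambda$ gives, for all $m\in A$,
\begin{align}
\sum_{\lambda^4=1}\bar\lambda\,\rho(\lambda x)&=4x,\label{eq:x}\\
\sum_{\lambda^4=1}\lambda^2\rho(\lambda x)\,m\,\rho(\lambda x)^*&=-4(xmx+x^*mx^*).\label{eq:xmx}
\end{align}
The second identity is essentially \cite[Lemma 2.4]{CR}.

\section{First results}\label{s3}
This section contains the tools. They concern the exponential map, the supply of cones in $A$, and subspaces invariant under conjugation.

\subsection{Exponentials and commutators}
The next lemma goes back to Kashiwara--Vergne \cite{KV} and Rouvi\`ere \cite{Rou}. We give a proof of the form that we need.

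\begin{lemma}\label{lem:KV}
There is $\varepsilon>0$ such that for all $x,y\in\fu$ of norm less than $\varepsilon$:
\begin{enumerate}
\item $\log(e^xe^y)\in x+y+[x,A]+[y,A]$;
\item $e^{x+y}=(e^re^xe^{-r})(e^se^ye^{-s})$ for some skew-adjoint $r,s\in\R x+\R y+[x,A]+[y,A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the Baker--Campbell--Hausdorff series in Dynkin's form and group the iterated brackets by their outermost letter. This gives (1).

For (2), work in the real $\ell^1$-algebra of the free monoid on $X,Y$, and let $\mathfrak f$ be the closed Lie subalgebra generated by $X,Y$. The same grouping, together with the invertibility of $(e^z-1)/z$ near $0$, gives analytic $\mathfrak f$-valued maps $F_1,F_2$ near $0\in\mathfrak f^2$, vanishing at $0$, such that
\[\log(e^be^a)=a+b+(e^{-\ad a}-1)F_1(a,b)+(1-e^{\ad b})F_2(a,b).\]
For unknown functions $R(t),S(t)\in\mathfrak f$, put $u=e^R$, $v=e^S$, $a=tuXu^{-1}$, $b=tvYv^{-1}$, and consider the equations
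\[\dot uu^{-1}=t^{-1}F_1(a,b),\qquad \dot vv^{-1}=t^{-1}F_2(a,b),\qquad R(0)=S(0)=0.\]
They form a differential equation for $(R,S)$ that is analytic also at $t=0$, so there is a solution for small $t$. For $g=e^ae^b$, differentiation gives
\[te^{-a}\dot ge^{-b}=a+b+(e^{-\ad a}-1)F_1+(1-e^{\ad b})F_2=\log(e^be^a),\]
that is, $t\dot g=(\log g)g$. The differential of $\exp$ is invertible near $0$, so $z=\log g$ satisfies $t\dot z=z$. Hence $z=t\dot z(0)=t(X+Y)$.

Fix a small $t>0$, take $\varepsilon\le t/2$, and substitute $X=x/t$, $Y=y/t$. This gives the identity in (2), with $r,s$ the images of $R(t),S(t)$. By the Dynkin--Specht--Wever formula, the image of an element $\sum_wc_ww\in\mathfrak f$ is obtained by substituting into $\sum_wc_w|w|^{-1}[w_1,[w_2,\dots]]$. After substitution all these brackets have norm at most $1$. Grouping by $w_1$ shows that $r,s$ have the stated form.
\end{proof}

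We fix this $\varepsilon$ for the rest of the paper.

\begin{lemma}\label{lem:comm}
Let $J$ be a $*$-ideal.
\begin{enumerate}
\item For every $\delta>0$, each of $E_J$ and $U_J'$ is generated by those of its elements that have the form $e^z$ with $z\in\fu\cap[A,J]$ and $\|z\|<\delta$.
\item If $\phi\in\Aut(A,J)$, then $\phi(u)u^*\in U_J$ for $u\in U_P$, and $\phi(u)u^*\in E_J$ for $u\in U_P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $(gh,u)=g(h,u)g^{-1}(g,u)$, both groups are generated by conjugates of commutators $(e^x,u)=e^xe^{-uxu^*}$ with $x\in J\cap\fu$ small. Now apply Lemma~\ref{lem:KV}(1) and note that $x-uxu^*=[xu^*,u]$.

(2) Put $\gamma(u)=\phi(u)u^*$. If $u\in U_P$ is close to $1$, then $\gamma(u)$ is a unitary in $1+J$ close to $1$, so it lies in $U_J$. The identity $\gamma(uv)=\gamma(u)\,u\gamma(v)u^*$ extends this to all $u\in U_P$. Thus $\phi(u)$ and $u$ differ by a central element in $U_A/E_J$. They therefore coincide there when $u\in U_P'$.
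\end{proof}

\subsection{Cones and admissible ideals}
In the next two lemmas, $n\ge2$ is such that all irreducible representations of $A_0$ have dimension at least $n$. The value $n=2$ is always allowed.

\begin{lemma}\label{lem:cones}
For any irreducible representations $\pi_1,\pi_2$ of $A_0$ there are an $n$-cone and $f\in\F$ with $\pi_1(f_{11})\ne0\ne\pi_2(f_{11})$. Consequently, $P$ is generated as an ideal by the elements $f_{11}$, for all $n$-cones and $f\in\F$, and as an algebra by its square-zero elements.
\end{lemma}
\begin{proof}
Suppose that $\pi_1,\pi_2$ are inequivalent, and choose an $n$-dimensional subspace in each representation space. By Kadison's transitivity theorem \cite[2.8.3]{Dix}, the $C^*$-algebra of those elements of $A_0$ for which both subspaces are reducing maps onto $M_n\oplus M_n$. Lift $F\mapsto(F(1),F(1))$ by projectivity, and take $f$ with $f(1)=1$. If $\pi_1,\pi_2$ are equivalent, do the same with $\pi_1$ alone.

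It follows that the ideal generated by all $f_{11}$ is dense in $A_0$, so it equals $P$. For $f\prec g$ and $a,b\in A$ we have $af_{11}b=(g_{11}a^*)^*(f_{11}b)$. The formula
\[f_{11}b=f_{11}b(1-g_{11})+\big(f_{11}b\,g^{1/2}_{12}\big)\,g^{1/2}_{21}\]
expresses $f_{11}b$ through three square-zero elements of $P$, and likewise for $g_{11}a^*$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $I,K$ be ideals of $A$ such that $f_{11}If_{11}\subseteq K$ for all $n$-cones and all $f\in\F$. Then $PIP\subseteq K$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the annihilator of the bimodule $(I+K)/K$ in the algebraic tensor product $A\otimes A^{\rm op}$. It is an ideal containing every $f_{11}\otimes f_{11}$. Suppose that $P\otimes P\not\subseteq\mathcal I$. By Lemma~\ref{lem:cones} there are positive $p_k,e_k\in P$, $k=1,2$, with $e_kp_k=p_k$ and $p_1\otimes p_2\notin\mathcal I$. Then no power of $e_1\otimes e_2$ lies in $\mathcal I$. Let $\mathcal Q\supseteq\mathcal I$ be an ideal maximal among those containing no such power. It is a prime ideal.

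Put $Q_1=\{a\in A_0\mid a\otimes1\in\mathcal Q\}$ and $Q_2=\{a\in A_0\mid1\otimes a\in\mathcal Q\}$. Since $e_k\in P\setminus Q_k$, the ideal $Q_k$ is not dense in $A_0$. So it is annihilated by an irreducible representation $\pi_k$ of $A_0$. Lemma~\ref{lem:cones} gives a cone and $f$ with $f_{11}\notin Q_1\cup Q_2$. The ideals generated by $f_{11}\otimes1$ and by $1\otimes f_{11}$ are then not contained in $\mathcal Q$. Their product is generated by $f_{11}\otimes f_{11}\in\mathcal Q$, contradicting primeness.
\end{proof}

Since all $f_{ij}$ generate the same ideal, the indices in the hypothesis of Lemma~\ref{lem:patch} are immaterial.

\begin{lemma}\label{lem:derived}
If $J=J^2$, then the linear span of $U_J''$ contains every square-zero element of $J$. In particular, the span of $U_P''$ contains $P$.
\end{lemma}
\begin{proof}
Let $x=\theta(t\otimes e_{12})\in J$. Let $\Gamma\le C([0,1],SU(2))$ be generated by the functions $\exp(t^{1/4}\zeta)$ with $\zeta\in C([0,1],\mathfrak{su}(2))$. As $\theta(t^{1/8}\otimes1)=(xx^*+x^*x)^{1/16}\in J$, the unitization of $\theta$ maps $\Gamma$ into $U_J$. Choose $\xi_1,\dots,\xi_4\in\mathfrak{su}(2)$ such that $\xi=[[\xi_1,\xi_2],[\xi_3,\xi_4]]$ has nonzero $(1,2)$ entry. We have
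\[\big((e^{s\xi_1},e^{s\xi_2}),(e^{s\xi_3},e^{s\xi_4})\big)=1+s^4\xi+O(s^5).\]
Putting $s=\delta t^{1/4}$ with $\delta>0$ small, we obtain an element of $\Gamma''$ whose $(1,2)$ entry is $t\eta$, with $\eta$ invertible in $C[0,1]$. The span of $\Gamma''$ is invariant under conjugation by ${\rm diag}(\omega,1)$ for $\omega\in C([0,1],\T)$. Using constant $\omega$, we see that it contains $t\eta\otimes e_{12}$. Since the functions $\omega$ span $C[0,1]$, it also contains $t\otimes e_{12}$.

The last assertion follows from Lemma~\ref{lem:cones}, because the span of a group is an algebra.
\end{proof}

\begin{lemma}\label{lem:level}
Let $J$ be admissible and let $K$ be a $*$-ideal. If $E_J\subseteq N_K$, or if $J=J^2$ and $U_J''\subseteq N_K$, then $J\subseteq K$.
\end{lemma}
\begin{proof}
Fix a $2$-cone, functions $f\prec k\prec g$ in $\F$, and $j\in J$. Put $x=f_{11}j(1-g_{11})$, which we may assume to be a contraction. Then $k_{11}x=x$ and $xk_{11}=0$, so $x^2=0$. Write $\rho(x)=e^{y-y^*}$ with $y\in xA\cap Ax\subseteq J$. Conjugation by $v=e^{\ri\pi k_{11}}$ sends $y$ to $-y$. Hence $\rho(x)=(e^{(y-y^*)/2},v)\in E_J$, and by \eqref{eq:x} the span of $E_J$ contains $x$. If $J=J^2$, so does the span of $U_J''$.

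Under either hypothesis we get $x=[k_{11},x]\in K$. Replacing $j$ by $jf_{22}$ gives $f_{11}Jf_{22}\subseteq K$, so $PJP\subseteq K$ by Lemma~\ref{lem:patch}. Therefore $f_{11}j=x+f_{11}jg_{11}\in K$. By Lemma~\ref{lem:cones}, $PJ\subseteq K$, and taking adjoints gives $J=PJ+JP\subseteq K$.
\end{proof}

\subsection{Invariant subspaces}
To prove Theorems A and B together, we work in either of two settings:
\begin{itemize}
\item[(I)] $A$ is arbitrary, $n=2$ and $\fg=\fu$;
\item[(II)] $A$ has no irreducible representations of dimension at most two, $n=3$ and $\fg=\fu\cap[A,A]$.
\end{itemize}
Let $G$ be the group generated by $\exp(\fg)$. Thus $G=U_A$ in (I), while $P=A$ in (II). In both settings $G$ contains every $\rho(x)$ and spans $A$. In (II) the latter follows from \eqref{eq:x} and Lemma~\ref{lem:cones}. The group $G$ acts by conjugation on every $A$-bimodule. Our bimodules are unital and carry no topology.

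\begin{proposition}\label{prop:key}
Let $X$ be an $A$-bimodule and $L\subseteq X$ a $G$-invariant complex subspace. Suppose that $w\in L\cap h_{11}Xh_{22}$ for some $n$-cone $\theta$ and $h\in\F$. Then $[A,AwA]\subseteq L$.
\end{proposition}
\begin{proof}
Let $Y$ be the space of all $y\in X$ such that $f_{11}y=y=yf_{11}$ for some $f\in\F$. For such $y$, the element $y^{ij}=f_{i1}yf_{1j}$ does not depend on $f$. Define $R\subseteq A$ and $r^{ij}$, for $r\in R$, in the same way. Then $R$ is a $*$-algebra containing $C^*(r)$ for each $r\in R$, so it is spanned by the elements $e^r-1$ with $r\in R\cap\fu$. The space $Y$ is an $R$-bimodule, and the elements $r^{ij}$, $y^{kl}$ multiply like matrices. Put
\[W=\{y\in Y\mid y^{12}\in L\}.\]
For $h\prec g$ we have $wg_{21}\in W$ and $w=(wg_{21})g_{12}$. So it suffices to show that $[A,AyA]\subseteq L$ for every $y\in W$. Fix $y\in W$, choose $f\prec g$ with $f_{11}y=y=yf_{11}$, and put $e=g_{11}$.

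\smallskip\noindent{\bf Step 1.} \emph{We have $y^{21}\in L$, $Ry+yR\subseteq W$ and $[R,y]\subseteq L$.}

For $\xi\in\mathfrak{su}(2)\subseteq M_n$, the unitary $\exp\theta(g\otimes\xi)\in G$ acts on the $y^{ij}$ as the constant matrix $e^\xi$. Hence the subspace $\{\alpha\in M_2\mid\sum\alpha_{ij}y^{ij}\in L\}$ is invariant under conjugation by $SU(2)$. It contains $e_{12}$, and thus all traceless matrices. So $y^{21}$ and $y-y^{22}$ lie in $L$.

For $r\in R\cap\fu$ and $i=1,2$, define $d_i\in G$ to be $\exp(r^{ii})$ in (I) and $\exp(r^{ii}-r^{33})$ in (II). Conjugating $y^{12}$ by $d_1$ and $d_2$ gives $e^ry,\,ye^{-r}\in W$, so $W$ is an $R$-bimodule. Conjugating $y-y^{22}$ by $d_1$ gives $e^rye^{-r}-y\in L$. Applying this to $ye^r\in W$ in place of $y$, we get $[e^r,y]\in L$.

\smallskip\noindent{\bf Step 2.} \emph{For $a\in A$, the elements $ya(1-e)$, $(1-e)ay$ and $[a,y]$ lie in $L$.}

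Let $D$ be the $C^*$-algebra $\{c\in A\mid cf_{11}=f_{11}c=0\}$. It contains $c=g_{21}a(1-e)$. We claim that $c$ lies in the span of the group $G\cap(1+D)$. This is clear in (I). In (II), take $k\in\F$ with $g\prec k$. Then
\[c=c(1-k_{22})+\big(c\,k^{1/2}_{23}\big)k^{1/2}_{32}\]
expresses $c$ through three square-zero elements of $D$, and the claim follows from \eqref{eq:x}.

For $u\in G\cap(1+D)$ we have $y^{12}u=u^*y^{12}u\in L$ and $uy^{21}=uy^{21}u^*\in L$. Hence $ya(1-e)=y^{12}c$ and $(1-e)a^*y=c^*y^{21}$ lie in $L$, for every $a$. By Step 1,
\[[a,y]=[eae,y]+(1-e)ay-ya(1-e)\in L.\]
As $y$ was arbitrary, $[A,W]\subseteq L$.

\smallskip\noindent{\bf Step 3.} \emph{We have $[A,yA]\subseteq L$.}

Let $z\in yA$ and let $u\in G$ satisfy $\|u-1\|<1$. Then $1-e+eu$ is invertible, so for some $b\in A$,
\[z=yb(1-e)+(ybe)u.\]
The first summand lies in $L$ by Step 2, and $ybe=y(ebe)\in W$. Modulo $L$ we therefore have $uzu^*-z\equiv[u,ybe]\equiv0$. Such elements $u$ generate $G$, so $G$ fixes the class of $z$ in $X/L$. Replacing $z$ by $zu$ gives $[u,z]\in L$ for all $u\in G$, and $G$ spans $A$.

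\smallskip
The identity $[c,ayb]=[ca,yb]-[a,ybc]$ now completes the proof.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $M,L\subseteq A$ be $G$-invariant complex subspaces such that $xMx\subseteq L$ for every square-zero $x\in A$. Then $[A,P[M,A]P]\subseteq L$.
\end{proposition}
\begin{proof}
Consider the ideal $K=\{w\in A\mid[A,AwA]\subseteq L\}$. Fix an $n$-cone and $f\prec g$ in $\F$. For $m\in M$, Proposition~\ref{prop:key} with $X=A$ gives $g_{12}mg_{12}\in K$. Multiplying by $f_{21}$ on both sides, we obtain $f_{22}Mf_{11}\subseteq K$.

Now let $X$ be the space of all linear functionals on $A$, bounded or not, that vanish on $K$. It is a bimodule under $(a\varphi b)(z)=\varphi(bza)$. The annihilator $M^\perp\subseteq X$ of $M$ is $G$-invariant. By the previous paragraph it contains $f_{11}\varphi f_{22}$ for every $\varphi\in X$. Proposition~\ref{prop:key} gives $[c,af_{11}\varphi f_{22}b]\in M^\perp$ for all $a,b,c\in A$, which means that
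\[\varphi\big(f_{22}\,b[m,c]a\,f_{11}\big)=0\qquad(m\in M).\]
Since $\varphi\in X$ is arbitrary, $f_{22}A[M,A]Af_{11}\subseteq K$. Lemma~\ref{lem:patch} yields $P[M,A]P\subseteq K$.
\end{proof}

\section{Normal subgroup structure of $U_A$}\label{s4}
We now pass from subspaces to subgroups and prove the statements of Theorems A and B that concern unitaries. The first two results hold in either setting (I) or (II).

For a subgroup $H\le U(A)$ normalized by $G$, put
\[\Lambda(H)=\{x\in\fg\mid e^x\in H\},\qquad\mathfrak L(H)=\{x\in\fg\mid\R x\subseteq\Lambda(H)\}.\]
Let $L(H)$ be the complex span of $\mathfrak L(H)$, and $M(H)$ the complex span of $\{m\in\Lambda(H)\mid\|m\|<\varepsilon/4\}$. Both spaces are self-adjoint and $G$-invariant. Since $\Lambda(H)$ is closed under integer multiples, $x\in\mathfrak L(H)$ as soon as $tx\in\Lambda(H)$ for all small $t$.

\begin{lemma}\label{lem:log}
If $x,y\in\Lambda(H)$ have norm less than $\varepsilon$, then $x+y\in\Lambda(H)$. Moreover, $L(H)\cap\fu=\mathfrak L(H)$ and
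\[[A,P[M(H),A]P]\subseteq L(H).\]
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:KV}(2), where $r,s\in\fg$. It implies that $\mathfrak L(H)$ is a real subspace of $\fu$, which gives the second.

Let $m\in\Lambda(H)$ with $\|m\|<\varepsilon/4$, and let $x$ be a square-zero contraction. The left hand side of \eqref{eq:xmx} is a sum of four $G$-conjugates of $\pm m$, so it lies in $\Lambda(H)$. Replacing $x$ by $\zeta x$ with $|\zeta|\le1$, we see that $\mu\,xmx+\bar\mu\,x^*mx^*\in\Lambda(H)$ whenever $|\mu|\le4$. These elements therefore lie in $\mathfrak L(H)$. Taking $\mu=1$ and $\mu=\ri$ gives $xmx\in L(H)$. Now apply Proposition~\ref{prop:linear}.
\end{proof}

All our sandwich theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $\Phi\le\Aut(A)$ be normalized by $\Ad(G)$, and let $J$ be its level. Then the group $H$ generated by
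\[\{\phi(u)u^*\mid\phi\in\Phi,\ u\in U_P'\}\]
is equal to $E_J$. If $P=A$, it contains $\exp(\fu\cap[A,J])$.
\end{proposition}
\begin{proof}
The group $H$ is normalized by $G$, and $H\subseteq E_J$ by Lemma~\ref{lem:comm}(2). Put $M=M(H)$, and consider the $*$-ideals $J_0=A[M,A]A$ and $J_1=PJ_0P$.

\smallskip\noindent{\bf Step 1.} \emph{We have $J\subseteq PJ_0+J_0P$.}

Fix $\phi\in\Phi$ and put $\gamma(u)=\phi(u)u^*$. Let $u=e^z\in U_P'$ with $z\in\fu\cap[A,A]$ small. By Lemma~\ref{lem:KV}(1), $\gamma(u)=e^{\phi(z)}e^{-z}=e^m$ with $m\in M$. For $b\in A$ we have
\[[e^m,b]=\Big[m,\int_0^1e^{sm}be^{(1-s)m}\,ds\Big]\in J_0,\]
so $\gamma(u)$ is central in $A/J_0$. Such elements $u$ form a symmetric generating set of $U_P'$ by Lemma~\ref{lem:comm}(1), and $\gamma(uv)=\gamma(u)\,u\gamma(v)u^*$. Hence $\gamma$ induces a homomorphism from $U_P'$ to the abelian group of central units of $A/J_0$. It follows that $\phi(u)-u\in J_0$ for $u\in U_P''$. By Lemma~\ref{lem:derived}, $\phi(p)-p\in J_0$ for all $p\in P$. Now use \eqref{eq:leibniz} and $P=P^2$.

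\smallskip\noindent{\bf Step 2.} \emph{We have $E_{J_1}\subseteq H$.}

Lemma~\ref{lem:log} gives $\exp(\fu\cap[A,J_1])\subseteq H$, and Lemma~\ref{lem:comm}(1) applies.

\smallskip
If $P=A$, then $J\subseteq J_1$ and the proof is finished. So from now on we are in setting (I). Let $\widetilde H=HU_{J_1}$, a normal subgroup of $U_A$, and let $\widetilde L=L(\widetilde H)$. Note that $J_1\subseteq\widetilde L$.

\smallskip\noindent{\bf Step 3.} \emph{We have $PJ_0\subseteq\widetilde L$.}

Fix a $2$-cone and $f\prec g$ in $\F$, and put $p=f_{11}$, $e=g_{11}$. For $m\in\Lambda(H)$ with $\|m\|<\varepsilon/4$, set
\[w_1=pm(1-e)=p[e,m]\in PJ_0,\qquad w_2=(1-e)mp=[m,e]p\in J_0P.\]
For $t\in[-1,1]$, let $u_t=(1-t^2p^2)^{1/2}+\ri tp\in U_A$ and
\[\Delta=u_tmu_t^*-u_{-t}mu_{-t}^*\in\Lambda(H)\cap J_0.\]
Both $u_t$ and $u_{-t}=u_t^*$ act as the identity on $1-e$, so
\[\Delta-e\Delta e=\Delta(1-e)+(1-e)\Delta e=2\ri t(w_1-w_2).\]
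Here $e\Delta e\in J_1\cap\fu\subseteq\Lambda(\widetilde H)$, and $\|\Delta\|<\varepsilon$. By Lemma~\ref{lem:log}, $2\ri t(w_1-w_2)\in\Lambda(\widetilde H)$ for all these $t$. Thus $w_1-w_2\in\widetilde L$.

For $v\in U_P$ we have $vw_1v^*\equiv vw_1$ and $vw_2v^*\equiv w_2v^*$ modulo $J_1$. Taking $v=\exp(\ri\pi e/2)$ gives $\ri(w_1+w_2)\in\widetilde L$, so $w_1\in\widetilde L$. Taking arbitrary $v\in U_P$ then gives $Aw_1=Aew_1\subseteq Pw_1\subseteq\widetilde L$. Since $aw_1u=u^*(uaw_1)u$ for $u\in U_A$, we obtain $Aw_1A\subseteq\widetilde L$. By linearity, $ApM(1-e)A\subseteq\widetilde L$.

For $m\in M\cap J_0$ we also have $pme\in J_1$, and hence $ApmA\subseteq\widetilde L$. The Leibniz rule and the identity $[u,m]=(umu^*-m)u$ show that $J_0=[M,A]A=(M\cap J_0)A$. Therefore $ApJ_0\subseteq\widetilde L$, and Step 3 follows from Lemma~\ref{lem:cones}.

\smallskip
As $\widetilde L$ is self-adjoint, Steps 1 and 3 give $J\subseteq\widetilde L$, so $U_J\subseteq HU_{J_1}$. By Step 2, the image of $U_{J_1}$ in $U_A/H$ is central. Hence so is the image of $U_J$, that is, $E_J\subseteq H$.
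\end{proof}

By Lemma~\ref{lem:level}, the level of $U_A$ is $P$. Proposition~\ref{prop:main} for $\Phi=\Ad(U_A)$ therefore gives $E_P=(U_A,U_P')\subseteq U_P'$. The reverse inclusion is trivial, so
\begin{equation}\label{eq:EP}
E_P=U_P'.
\end{equation}

\begin{theorem}\label{thm:U}
Let $A$ be a unital $C^*$-algebra, let $H\le U(A)$ be normalized by $U_A$, and let $J=A[H,P]A$. Then $(H,E_P)=E_J$, and $J$ is the only admissible ideal with $E_J\le H\le N_J$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:main} for $\Phi=\Ad(H)$, together with \eqref{eq:EP}, gives $E_J=(H,E_P)\le H$. Clearly $H\le N_J$. If also $E_K\le H\le N_K$ with $K$ admissible, then $E_J\le N_K$ and $E_K\le N_J$. So $J=K$ by Lemma~\ref{lem:level}.
\end{proof}

\begin{corollary}\label{cor:bij}
The map $J\mapsto E_J$ is an order isomorphism from the admissible ideals onto the normal subgroups $H$ of $U_A$ with $H=(H,E_P)$. Under it, the ideals $J=J^2\subseteq P$ correspond to the perfect normal subgroups of $U_A$ contained in $U_P$.
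\end{corollary}
\begin{proof}
Since $E_J\le N_J$, Theorem~\ref{thm:U} shows that $E_J$ has level $J$ and that $(E_J,E_P)=E_J$. It also shows that every normal $H$ with $H=(H,E_P)$ has this form. Both $J\mapsto E_J$ and the level preserve inclusions.

An ideal $J=J^2\subseteq P$ is admissible. By Lemma~\ref{lem:level}, the level of $U_J''$ contains $J$. Hence $E_J\le U_J''\le E_J'$, and $E_J$ is perfect.

Conversely, let $H\le U_P$ be perfect and normal in $U_A$, with level $J$. Put $I=A(H-1)A$, so that $J\subseteq I$. Modulo $A[H,H]A$ the group $H$ is abelian, hence trivial. Thus $I\subseteq A[H,H]A\subseteq I^2\cap J$, and so $J=I=J^2$. By Lemma~\ref{lem:comm}(2), $H=(H,H)\le U_J$. Therefore $H=(H,H)\le E_J\le H$.
\end{proof}

\begin{theorem}\label{thm:iff}
Suppose that $A$ has no irreducible representations of dimension at most two. A subgroup $H\le U(A)$ is normalized by $E_A=(U_A,U_A)$ if and only if $E_J\le H\le N_J$ for some $*$-ideal $J$. This ideal is unique, and $(H,E_A)=E_J$.
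\end{theorem}
\begin{proof}
The last assertion of Proposition~\ref{prop:main}, in setting (I) and for $\Phi=\Ad(U_A)$, shows that $E_A$ contains the group $G$ of setting (II); compare \cite[Theorem 6.2]{Rob19}. So if $E_A$ normalizes $H$, the proof of Theorem~\ref{thm:U} applies in setting (II). Conversely, if $E_J\le H\le N_J$, then $(H,E_A)\le E_J\le H$ by Lemma~\ref{lem:comm}(2).
\end{proof}

We close the section with two examples that delimit Theorem~\ref{thm:iff}. For a unital inclusion $D\subseteq B$ of $C^*$-algebras, let
\[A=\{F\in C([0,1],B)\mid F(0)\in D\}.\]
The unitaries $u\in A$ that are differentiable at $0$ and satisfy $u(0)=1$ form a normal subgroup of $U(A)$. On it, the derivative $\dot u(0)$ is a homomorphism into $(B,+)$, and conjugating $u$ by $v\in U(A)$ conjugates $\dot u(0)$ by $v(0)$.

\begin{example}\label{ex:two}
Let $D=M_2\oplus M_2\subseteq B=M_4$. Then $A$ has no characters. Let $\mathbb H=\R\cdot SU(2)\subseteq M_2$ be the quaternions, and let $H$ consist of those $u$ as above for which the upper right block of $\dot u(0)$ lies in $\mathbb H$. Since $v(0)\in SU(2)\times SU(2)$ for $v\in E_A$, the group $H$ is normalized by $E_A$.

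Suppose that $E_J\le H\le N_J$. Take $u\in H$ for which that block is $1$, and let $p=1\oplus0$. Then $x=\ri pu(1-p)=\ri[p,u](1-p)\in J$, so $e^{x-x^*}=(e^{(x-x^*)/2},1-2p)\in E_J$. But the derivative of this unitary has upper right block $\ri1\notin\mathbb H$. So $H$ lies in no sandwich.
\end{example}

\begin{example}\label{ex:kahler}
Let $C=C[0,1]$ act on $L^2[0,1]$, let $\mathcal K$ be the compact operators, and take $D=M_3(C)\subseteq B=M_3(C+\mathcal K)$. Then $A$ is separable and contains $M_3$ unitally, so Theorem~\ref{thm:iff} applies. Let $q$ be the projection onto the constant functions. The map $a\otimes b\mapsto aqb$ identifies the algebraic tensor product $C\otimes C$ with $CqC$. Put
\[\Omega=\Big\{\sum a_kqb_k\ \Big|\ \sum a_kb_k=0\Big\},\qquad J=\{F\in A\mid F(0)=0,\ \dot F(0)\in M_3(\Omega)\}.\]
Then $J$ is a $*$-ideal of $A$.

Let $z\in C$ be given by $z(s)=e^{\ri s}$. Choose a prime ideal of the ring $C$ that contains no nonzero polynomial in $z$, and let $\Bbbk$ be the fraction field of the quotient. As $z$ is transcendental over $\C$ in $\Bbbk$, there is a $\C$-linear derivation $\partial\colon C\to\Bbbk$ with $\partial z=1$. Define a linear map $\beta\colon CqC\to\Bbbk$ by $\beta(aqb)=a\,\partial b$, and set
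\[\tau(F)=\sum_{i=1}^3\beta\big(\dot F(0)_{ii}\big)\qquad\text{whenever }\dot F(0)\in M_3(CqC).\]
For $c\in C$ and $y=\sum a_kqb_k\in\Omega$ we have $\beta(yc-cy)=(\sum a_kb_k)\,\partial c=0$. Hence $\tau$ vanishes on $[A,J]$, and by Lemma~\ref{lem:comm}(1) also on $E_J$.

Let $h(t)=tq\otimes1_3$, and regard $z\otimes 1_3$ as a constant function $z\in U_A$. Then $u=e^{\ri h}\in N_J$ and $\tau(u)=0$. So the group $H$ generated by $u$ and $E_J$ satisfies $E_J\le H\le N_J$, and $\tau$ vanishes on $H$. However, $\tau(z^*uz)=3\ri z^{-1}\ne0$. Thus $H$ is not normalized by $U_A$.
\end{example}

\section{Normal subgroup structure of $V_A$}\label{s5}
Here we finish the proofs of Theorems A and B and compare them with the results on closed subgroups. The following theorem covers, in particular, every normal subgroup of $V_A$ and every normal subgroup of $\Aut(A)$.

\begin{theorem}\label{thm:V}
Let $A$ be a unital $C^*$-algebra and let $\Phi\le\Aut(A)$ have level $J$.
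\begin{enumerate}
\item If $\Phi$ is normalized by $\Ad(U_A)$, then $(\Phi,\Ad(E_P))=\Ad(E_J)$, and $J$ is the only admissible ideal with $\Ad(E_J)\le\Phi\le\Aut(A,J)$.
\item Suppose that $A$ has no irreducible representations of dimension at most two. Then $\Phi$ is normalized by $\Ad(E_A)$ if and only if $\Ad(E_K)\le\Phi\le\Aut(A,K)$ for some $*$-ideal $K$, and in that case $K=J$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $(\phi,\Ad(u))=\Ad(\phi(u)u^*)$. So Proposition~\ref{prop:main} and \eqref{eq:EP} give $\Ad(E_J)=(\Phi,\Ad(E_P))\le\Phi$, using setting (I) for (1) and setting (II) for the forward implication of (2). The inclusion $\Phi\le\Aut(A,J)$ holds by the definition of the level. Uniqueness follows from Lemma~\ref{lem:level}, since $\Ad(E_J)\le\Aut(A,K)$ means that $E_J\le N_K$. For the converse in (2), Lemma~\ref{lem:comm}(2) gives $(\Phi,\Ad(E_A))\le\Ad(E_K)\le\Phi$.
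\end{proof}

\begin{remark}\label{rem:closed}
For a closed ideal $I$, write $CU_I=\overline{U_I'}$ and $V_I=\overline{\Ad(U_I)}$ as in \cite{AD}. If $J$ is admissible, then $I=\overline J$ is perfect, and \cite[Lemmas 3.2, 4.2 and 5.3]{AD} give
\[\overline{E_J}=CU_I,\quad\overline{\Ad(E_J)}=V_I,\quad\overline{E_P}=CU_A,\quad\overline{\Ad(E_P)}=V_A.\]
Let $\phi\in\Aut(A,J)$ be approximately inner and let $a\in A$. Then $\phi(a)-a\in A_0$, and $(\phi(a)-a)P\subseteq J$ by \eqref{eq:leibniz}. Hence $\phi$ is trivial on $A/I$. So a closed normal subgroup of level $J$ contains $CU_I$, respectively $V_I$, and acts trivially on $A/I$. These are the sandwiches of \cite[Theorems 4.9 and 5.2]{AD}, and Lemma~\ref{lem:level} applied to $PI+IP$ shows that they are disjoint. If a closed normal subgroup $H\le U_A$ is topologically perfect, then $H=\overline{(H,H)}\le\overline{(H,E_P)}=CU_I$, so $H=CU_I$. The same argument works in $V_A$. This recovers \cite[Theorem A]{AD}.
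\end{remark}

It is asked in \cite[Section 1]{AD2} and \cite[Section 5]{AD} whether $V_I$ always equals the kernel of $V_A\to V_{A/I}$, as it does for locally AF algebras. It does not.

\begin{example}\label{ex:loop}
Let $A=C([0,1],M_2)$ and $I=C_0((0,1),M_2)$. Inner automorphisms of $A$ are paths in $\Aut(M_2)\cong SO(3)$, and their convergence in $\Aut(A)$ implies uniform convergence of the paths. Elements of $\Ad(U_I)$ are null-homotopic loops, and so are their uniform limits. For $u(t)={\rm diag}(e^{2\pi\ri t},1)$, the automorphism $\Ad(u)\in V_A$ is trivial on $A/I$, but as a loop it generates $\pi_1(SO(3))$. Hence $\Ad(u)\notin V_I$.
\end{example}

\section{Applications to Lie ideals}\label{s6}
In this last section we rerun the linear part of the argument with brackets in place of conjugations, and obtain Theorem C.

\begin{lemma}\label{lem:Lie}
Every Lie ideal $L$ of a unital $C^*$-algebra $A$ satisfies $[A,P[L,A]P]\subseteq L$.
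\end{lemma}
\begin{proof}
We first check that Proposition~\ref{prop:key} holds, with $n=2$, for every subspace $L$ of a bimodule $X$ with $[A,L]\subseteq L$. We keep the notation of its proof. The space $\{\alpha\in M_2\mid\sum\alpha_{ij}y^{ij}\in L\}$ is now a Lie ideal of $M_2$ containing $e_{12}$, so again $y^{21},\,y-y^{22}\in L$. Steps 1 and 2 follow from the identities
\begin{gather*}
(ry)^{12}=[r,y^{12}],\qquad(yr)^{12}=[y^{12},r^{22}],\qquad[r,y]=[r,y-y^{22}],\\
ya(1-e)=[y^{12},c],\qquad(1-e)a^*y=[c^*,y^{21}].
\end{gather*}
Step 3 follows from $yA\subseteq W+L$.

Now let $L\subseteq A$ be a Lie ideal. For $m\in L$ and $x^2=0$ we have $xmx=-\frac12[x,[x,m]]\in L$. In the dual bimodule, $[A,L^\perp]\subseteq L^\perp$. So the proof of Proposition~\ref{prop:linear} applies unchanged with $M=L$.
\end{proof}

\begin{theorem}\label{thm:Lie}
If $A$ is a unital $C^*$-algebra without characters, then every Lie ideal $L\subseteq A$ is related to $A[A,L]A$ and to no other ideal. The algebra of Example~\ref{ex:kahler} has a Lie ideal $L$ that is not embraced by any ideal. In particular, for this $L$ there is no ideal $I$ with $[A,L]=[A,I]$.
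\end{theorem}
\begin{proof}
Since $P=A$, Lemma~\ref{lem:Lie} shows that $L$ is related to $K=A[A,L]A$. Suppose that $L$ is also related to $I$. Then $K\subseteq I$. For a $2$-cone, $f\prec g$ and $x\in f_{11}If_{22}$ we have
\[x=[g_{11},[g_{11},x]]\in[A,L]\subseteq K.\]
So $I\subseteq K$ by Lemma~\ref{lem:patch}.

In Example~\ref{ex:kahler} we have $[A,h]\subseteq J$, so $L=\C h+J$ is a Lie ideal related to $J$. An ideal embracing $L$ is related to $L$, and must therefore be $J$. But $\tau([h,z])=3\neq0$, so $[h,z]\notin[A,J]$ and $J$ does not embrace $L$. Finally, any ideal $I$ with $[A,L]=[A,I]$ would embrace $L$.
\end{proof}

\end{document}
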